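\documentclass[11pt, oneside, a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
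\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hTag}{h_{\mathrm{Tag}}}
\newcommand{\hG}{h_{\mathrm{Gr}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{det}

\title{Equidistribution and heights of Drinfeld modules\\ with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\rule{7cm}{0.5pt}}
\paragraph{Abstract --}
We show that Galois orbits of CM Drinfeld $\F_q[T]$-modules equidistribute at the infinite place, with an explicit rate, as soon as the least degree of a non-scalar endomorphism tends to infinity. The rank, the constant field and the order are arbitrary, and the CM field may be inseparable. The same holds for the adelic orbits underlying all special subvarieties. We deduce an asymptotic formula for the graded height of a CM Drinfeld module in terms of its Taguchi height. We also deduce that these two heights differ by a bounded amount on the geometric isogeny class of any Drinfeld module.

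\medskip
\noindent\textit{2020 Math. Subj. Classification:} Primary 11G09, 11G15, 11G50; Secondary 11R58, 37A44.

\centerline{\rule{7cm}{0.5pt}}

\section*{Introduction}

Let $A=\F_q[T]$ and $K_0=\F_q(T)$. A Drinfeld $A$-module $\phi$ over $\overline{K_0}$ has a graded height $\hG(\phi)$, which measures its coefficients, and a stable Taguchi height $\hTag(\phi)$, which behaves well under isogenies. The local terms of these heights agree at finite places of stable reduction. At infinite places they do not: Baker, Griffon and Pazuki \cite{BGP25} observe that the local difference is unbounded, and that the parallelogram inequality, which they prove for $\hTag$, fails for the local graded height. Globally, $\hG(\phi)-\hTag(\phi)$ is the mean, over the conjugates of $\phi$, of an explicit function $\Delta$ of the period lattice (see \S\ref{sec:delta}). To compare the two heights, one has to know how these conjugates are distributed. We determine this distribution for Drinfeld modules with complex multiplication.

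\bigskip
Let $\phi$ be a CM Drinfeld module of rank $r\ge2$ over $\C_\infty$. Thus $\OO=\End(\phi)$ is an order in a field $E\subset\C_\infty$ of degree $r$ over $K_0$, and the closure $L$ of $E$ has degree $r$ over $K_\infty=\F_q(\!(1/T)\!)$. The conjugates of $\phi$ over $E$ are the quotients $\phi/\phi[\mathfrak a]$ with $\mathfrak a\in\Pic(\OO)$. They all belong to the space
\[\MM_L=\{A\text{-lattices of rank }r\text{ in }L\}/L^\times\simeq \GL_r(A)\backslash\GL_r(K_\infty)/L^\times .\]
Class field theory confines them a little further. Let $\Lambda\subset E$ be a lattice of $\phi$, and let $E^\circ$ be the largest abelian extension of $K_0$ in $E$ which is unramified at all finite places. Let $\MM_\phi\subset\MM_L$ consist of the $h\Lambda$, where $h\in\GL_{K_\infty}(L)$ and $\det h$ is a norm from $E^\circ K_\infty$. This is all of $\MM_L$ if $E^\circ=K_0$. Haar measure induces a probability measure $m_\phi$ on $\MM_\phi$. A function on $\MM_L$ has \emph{level $l$} if it is invariant under the linear automorphisms of the valuation ring of $L$ which are trivial modulo $T^{-l}$. Finally, put
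\[\eta(\phi)=\min\{\deg_\tau\theta \mid \theta\in\End(\phi)\smallsetminus\phi(A)\}.\]

\begin{itheo}\label{A}
There are constants $c,C>0$, depending only on $q$ and $r$, with the following property. Let $\phi$ be a CM Drinfeld module of rank $r$, and let $\eta=\eta(\phi)$. For any function $f:\MM_L\to[-1,1]$ of level at most $2+c\eta$, we have
\[\Bigl|\frac1{|\Pic(\OO)|}\sum_{\mathfrak a\in\Pic(\OO)}f\bigl(\phi/\phi[\mathfrak a]\bigr)-\int f\dd m_\phi\Bigr|\le C\exp\Bigl(-\frac{c\,\eta}{\log(\eta+2)}\Bigr).\]
\end{itheo}

The order $\OO$ need not be maximal, $\Lambda$ need not be invertible over it, $E/K_0$ need not be separable, and no prime is required to split in $E$. The condition $\eta(\phi)\to\infty$ is necessary for equidistribution (Remark \ref{rem:sharp}).

In rank $2$, Theorem \ref{A} is an analogue of Duke's theorem \cite{Duk88}. Function field results in that rank are due to Shende and Tsimerman \cite{ST17}, Alvarado and P\'erez-Pi\~na \cite{AP26}, and Saettone \cite{Sae26}. In higher rank, it is the counterpart of Zhang's equidistribution conjecture for CM points \cite{Zha05}. Over $\mathbb Q$, the corresponding problem for $\GL_r$ was solved for cubic fields by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV11}. The recent preprints \cite{OAI26a,OAI26b} treat totally real fields of prime degree and primitive totally real quartic fields. We know of no published result in rank $r\ge3$ for Drinfeld modules.

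\bigskip
Our estimates also apply to the unbounded function $\Delta$, and they give the following formula.

\begin{itheo}\label{B}
Let $\phi$ be a CM Drinfeld module of rank $r$, and let $\eta=\eta(\phi)$. Then
\[\Bigl|\hG(\phi)-\hTag(\phi)-\int\Delta\dd m_\phi\Bigr|\le C\exp\Bigl(-\frac{c\,\eta}{\log(\eta+2)}\Bigr),\]
where $c,C>0$ depend only on $q$ and $r$. Moreover, $\hG-\hTag$ is bounded on the set of all CM Drinfeld modules of rank $r$.
\end{itheo}

Since Wei \cite{Wei20} has expressed $\hTag(\phi)$ through zeta functions, this determines $\hG(\phi)$ up to a small error. For arbitrary Drinfeld modules, we find that the local failure of the parallelogram inequality has a bounded global effect.

\begin{itheo}\label{C}
Let $\phi$ be a Drinfeld module over $\overline{K_0}$. Then $\hG-\hTag$ is bounded on the $\overline{K_0}$-isogeny class of $\phi$. Consequently, there is a constant $C(\phi)$ such that, for all finite $A$-submodules $G,H$ of $\phi(\overline{K_0})$,
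\[\hG\bigl(\phi/(G\cap H)\bigr)+\hG\bigl(\phi/(G+H)\bigr)\le\hG(\phi/G)+\hG(\phi/H)+C(\phi).\]
\end{itheo}

All three results come from one adelic statement, Theorem \ref{main}, about the centralizer of an arbitrary subfield of $M_r(K_0)$. These groups give rise to the special subvarieties of Drinfeld modular varieties, so Theorem \ref{main} also contains an effective analogue of the theorem of Clozel and Ullmo \cite{CU05}. Certain semisimple orbits in positive characteristic were treated by Mohammadi and Tamam \cite{MT22}.

The proof uses neither measure rigidity nor period formulas. We study the law of the level structure at a prime $\pp$, given the level structure at a few other primes. A parallelogram inequality for entropy (section \ref{sec:entropy}) shows that this law hardly changes under an isogeny of small degree. Such isogenies form an expander (section \ref{sec:exp}), so the law is almost the same at all points of the orbit. It is then forced to be uniform, unless the orbit is trapped by an intermediate field (section \ref{sec:equi}).

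Several ingredients are adapted from elsewhere. Conditioning on a few auxiliary primes is the pinning argument of information theory \cite{Mon08}, which is close to Tao's entropy decrement \cite{Tao16}. Expansion in class groups is derived from the Riemann hypothesis as in \cite{JMV09}. The discriminant argument in \S\ref{sec:dich} is in the tradition of Linnik's method (see \cite{ELMV11}), and \S\ref{sec:gen} uses Gowers' quasirandomness argument \cite{Gow08}.

\paragraph{General notation --}
The letters $c,C$ denote positive constants which may change from line to line. Like all implied constants, they depend only on $q$ and $r$. We write $\A$ for the adele ring of $K_0$ and $O_v$ for the completed local ring at a place $v$ of $K_0$. Effective divisors on $\PP^1$ are identified with open ideals of $\prod_vO_v$. Degrees of places are taken over $\F_q$. We let $Z$ be the group generated by the idele equal to $T$ at $\infty$ and to $1$ elsewhere. Right translation is denoted by $(R_bf)(x)=f(xb)$. For a function $\Phi$ with values in a Euclidean space, $\Var_\mu(\Phi)=\int\|\Phi-\int\Phi\dd\mu\|^2\dd\mu$.

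\section{Packets}

\subsection{Bundles and sizes}
Let $V$ be a $K_0$-vector space of dimension $r$. A \emph{bundle} in $V$ is a compact open $\prod_vO_v$-submodule $\VV=\prod_v\VV_v$ of $V\otimes\A$, that is, a vector bundle on $\PP^1$ with generic fibre $V$. Writing $\VV\simeq\bigoplus\OO_{\PP^1}(e_i)$ with $e_1\ge\dots\ge e_r$, we put $\ins(\VV)=e_1-e_r$. For an integer $h\ge0$, we say that $b\in\End(V)$ has \emph{size at most $h$ on $\VV$} if $b\VV_v\subset\VV_v$ for all finite $v$ and $b\VV_\infty\subset T^h\VV_\infty$.

Fix a bundle $\VV$ and a field $E$ with $K_0\subsetneq E\subset\End(V)$. The extension $E/K_0$ is simple, so it has at most $2^r$ intermediate fields. Below, $F$ and $F'$ always denote such fields.

\begin{definition}
We let $\eta(E)$ be the least size on $\VV$ of an element of $E\smallsetminus K_0$. We let $\delta=\delta(E)$ be the least $h$ such that the elements of $E$ of size at most $h$ on $\VV$ span $E$ over $K_0$.
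\end{definition}

Clearly $\eta(E)\le\delta(E)$. Let $g$ be the genus of $E$ and $\F_{q^\nu}$ its constant field. Every $F$ has genus at most $g$. Let $\widehat\OO_E$ be the maximal compact subring of $\A_E=E\otimes\A$, let $\mathcal R=\{t\in\A_E\mid t\VV\subset\VV\}$, and write $[\widehat\OO_E:\mathcal R]=q^\iota$. As a bundle, $\mathcal R\simeq\bigoplus\OO_{\PP^1}(-a_i)$ with $a_i\ge0$ and $\max a_i=\delta$. Comparing Euler characteristics gives $\sum a_i=\iota+\nu g+[E:K_0]-\nu$, whence
\begin{equation}\label{eq:delta}
\delta-r\le\iota+\nu g\le r\delta .
\end{equation}
We fix an effective divisor $\cc$ on $\PP^1$ with $\deg\cc\le\iota$ and $\cc\,\widehat\OO_E\subset\mathcal R$.

\subsection{The adelic statement}
Given $F$, put $n=\dim_FV$, $B_F=\End_F(V)$, $G_F=B_F^\times$ and $G_F(\A)=(B_F\otimes\A)^\times\simeq\GL_n(\A_F)$. The space
\[\XX_F=G_F\backslash G_F(\A)/Z\]
has an invariant probability measure $m_F$. The determinant $\Det_F$ maps it onto the compact group $\mathcal C_F=F^\times\backslash\A_F^\times/Z^n$. We write $\XX=\XX_{K_0}$, and we push measures forward and pull functions back along the natural maps $\XX_E\to\XX_F\to\XX$ without changing their names. For an effective divisor $\nn$ on $\PP^1$, we set
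\[U(\nn)=\{u\in\Aut(\VV)\mid u\equiv1\bmod\nn\},\qquad U_F(\nn)=U(\nn)\cap G_F(\A).\]

\begin{definition}
An \emph{$E$-packet} is the probability measure $\mu$ obtained by restricting $m_E$ to $\Det_E^{-1}(S)$ and normalizing, where $S\subset\mathcal C_E$ is an open subgroup of index at most $r/[E:K_0]$.
\end{definition}

By class field theory, the image of the norm $N:\mathcal C_E\to\mathcal C_F$ has index at most $[E:F]$ (the norm of a purely inseparable extension is onto). Hence $N(S)$ defines an $F$-packet $\mu_F$. The measures $\mu=\mu_E$ and $\mu_F$ have the same image under $\Det_F$.

\begin{theorem}\label{main}
Let $\mu$ be an $E$-packet, let $\eta=\eta(E)$, and assume that $\deg\nn\le2+c\eta$. For any $U(\nn)$-invariant real function $f$ on $\XX$ with $|f(x)|\le1+\ins(x\VV)$, we have
\[\Bigl|\int f\dd\mu-\int f\dd\mu_{K_0}\Bigr|\le C\exp\Bigl(-\frac{c\,\eta}{\log(\eta+2)}\Bigr).\]
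\end{theorem}

\subsection{Two counting lemmas}
The group $\widetilde U_F$ of $F$-linear automorphisms of $\widehat\OO_F\VV$ contains $U_F(\nn)$. Through $x\mapsto\WW=x\widehat\OO_F\VV$, its orbits in $\XX_F$ correspond to the rank $n$ vector bundles on the curve of $F$, up to twists by $\OO_{\PP^1}(1)$. The orbit of $\WW$ has measure $1/(\mathsf M_F|\Aut\WW|)$, where $\mathsf M_F=\sum_\WW1/|\Aut\WW|$. Considering only the direct sums of a line bundle of degree $0$ and a trivial bundle, we get
\begin{equation}\label{eq:mass}
\mathsf M_F\ge q^{-r^2}h_F,
\end{equation}
where $h_F$ is the divisor class number of $F$.

For $x\in\XX_F$, let $\beta_F(x)$ be the least $h$ such that the elements of $B_F$ of size at most $h$ on $x\VV$ span $B_F$ over $K_0$.

\begin{lem}\label{tail}
We have $\ins(x\VV)\le r\beta_F(x)$, and $m_F\{\beta_F>h\}\le q^{C(\delta+1)-h/2}$ for all $h\ge0$.
\end{lem}
\begin{proof}
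If $e_i-e_{i+1}>\beta_F(x)$ for the bundle $x\VV$, then $B_F$ preserves the span of its first $i$ summands. This is impossible because $V$ is a simple $B_F$-module, and the first claim follows.

Filter $\WW$ by taking a line subbundle $\LL_1$ of maximal degree and repeating in the quotient. Let $\LL_1,\dots,\LL_n$ be the graded pieces, and let $d_i$ be their degrees over the constant field of $F$. By Riemann--Roch, a rank $2$ bundle of degree $d$ has a line subbundle of degree at least $d/2-g$. Hence $d_{i+1}\le d_i+2g$. Put $y=\max d_i-\min d_i$.

The twist of $\mathcal End(\WW)$ by $\OO_{\PP^1}(y+2g)$ has no $H^1$, so the direct image on $\PP^1$ of the next twist is globally generated. Since $\cc\WW\subset x\VV\subset\WW$, we obtain $\beta_F(x)\le y+2g+1+\deg\cc$.

For $i<j$, the group $\mathrm{Ext}^1(\LL_j,\LL_i)$ has at most $q^{Cg}$ elements, and $h_F\le q^{Cg}$. Up to twist, there are therefore at most $C(y+1)^nq^{Cg}$ bundles with a given $y$. Each has at least $q^{y-Cg}$ automorphisms: for $n\ge2$ they come from $\mathrm{Hom}(\LL_n,\LL_1)$, because $d_1-d_n\ge y-4ng$. We conclude by summing over $y$ and using \eqref{eq:delta} and \eqref{eq:mass}.
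\end{proof}

For $F=K_0$ the proof needs neither $g$ nor $\cc$, so that $\int\ins(x\VV)\dd m_{K_0}\le C$.

\begin{lem}\label{atom}
For all $x\in\XX_E$, we have $m_E\bigl(xU_E(\nn)\bigr)\le Cq^{-\delta/2}$.
\end{lem}
\begin{proof}
This measure is at most $1/(\mathsf M_E[\widetilde U_E:U_E(\nn)])$, and the index is at least $[\widehat\OO_E^\times:\mathcal R^\times]$. Comparing additive Haar measures gives
\[[\widehat\OO_E^\times:\mathcal R^\times]\ge q^\iota\prod_{v\mid\cc}(1-q^{-\deg v})^r\ge c\,q^{\iota/2}.\]
With $q'=q^\nu$, we have $h_E\ge q'^{\,g-1}(q'-1)^2/((q'+1)(g+1))\ge c\,q^{\nu g/2}$ by \cite{LM90}. The lemma now follows from \eqref{eq:delta} and \eqref{eq:mass}.
\end{proof}

\section{Expansion}\label{sec:exp}

\subsection{Hecke operators}
For a function $\psi$ on $\XX_F$, let $\psi^\circ$ be its average along the fibres of $\Det_F$.

\begin{lem}\label{hecke}
Let $\pp$ be a place of $F$ with uniformizer $\varpi$ and residue field of size $Q\ge16$. Let $\KK=\GL_n(\OO_\pp)$ and $b\in\KK\diag(\varpi,1,\dots,1)\KK$. For any $\KK$-invariant $\psi\in L^2(m_F)$,
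\[\|R_b\psi-\psi\|^2\ge\|\psi-\psi^\circ\|^2+\|R_b\psi^\circ-\psi^\circ\|^2 .\]
\end{lem}
\begin{proof}
It is enough to show that $|\langle R_b\psi,\psi\rangle|\le2Q^{-1/2}$ when $n\ge2$, $\psi^\circ=0$ and $\|\psi\|=1$. We may take $b$ diagonal. For $n=2$, the bound says that the cuspidal and continuous spectra of $\GL_2$ are tempered at $\pp$. For cusp forms this is Drinfeld's theorem \cite{Dri88}, and the continuous spectrum is induced from unitary characters.

For $n\ge3$ we use Kazhdan's classical argument. Consider the group $\{1+y_1E_{13}+y_2E_{23}\}\simeq F_\pp^2$. A vector fixed by it is fixed by $\SL_n(F_\pp)$ (see \cite{HM79}), hence is a function of the determinant, by strong approximation. So the spectral measure of $\psi$ on the dual plane has no atom at $0$. It is invariant under $\GL_2(\OO_\pp)$. Write $\psi=\psi_-+\psi_0+\psi_+$ according as the first dual coordinate is smaller than, equal to, or larger than the second in absolute value. Then $\|\psi_\pm\|^2=1/(Q+1)$. Up to exchanging the signs, $R_b(\psi_0+\psi_+)$ is spectrally supported in the region of $\psi_+$. Thus $|\langle R_b\psi,\psi\rangle|\le\|\psi_+\|+\|\psi_-\|\le2Q^{-1/2}$.
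\end{proof}

\subsection{Random places}\label{sec:random}
We fix an $E$-packet $\mu$ and a divisor $\nn$ satisfying
\begin{equation}\label{H}
\delta\text{ is large in terms of }q\text{ and }r,\qquad\deg\nn\le\delta,\qquad S\supset\Det_EU_E(\nn).
\end{equation}
Call a place $P$ of $E$ \emph{good} if the place $v$ of $K_0$ below it is finite, has the same degree as $P$, does not divide $\cc+\nn$, and is unramified in the maximal separable subextension of $E/K_0$. In that case $\VV_v$ is a free module over the integers of $E\otimes K_{0,v}$. Let $b_P\in G_E(\A)$ be equal to $\diag(\varpi_P,1,\dots,1)$ in a basis of the $P$-component of $\VV_v$, and to $1$ at all other places.

When $F$ is given, $\pp$ denotes the place of $F$ below $P$, and $k_\pp$ its residue field. The group $U_F(\nn)$ has a direct factor $\KK\simeq\GL_n(\OO_\pp)$. The element $b_P$ lies in the double coset of Lemma \ref{hecke}, since its cokernel on $\VV_v$ is $k_\pp$. The extension $E_P/F_\pp$ is purely inseparable, so its norm maps units onto units.

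\begin{prop}\label{gap}
There is a random good place $P$, satisfying $20\log_q\delta\le\deg P\le C\log\delta$ and $\varpi_P\in S$, and taking each value with probability at most $\delta^{-10}$, with the following property. Let $\Sigma$ be a set of at most $\delta$ places of $K_0$ lying below values of $P$. For any $F$, and any bounded $U_F(\nn+\Sigma)$-invariant function $\Phi$ from $\XX_F$ to a Euclidean space,
\[\Var_{\mu_F}(\Phi)\le2\,\EE\Bigl[\mathbf 1_{P\nmid\Sigma}\int\|R_{b_P}\Phi-\Phi\|^2\dd\mu_F\Bigr].\]
\end{prop}
Note that $b_P$ preserves all the measures $\mu_F$, because $\varpi_P\in S$.
\begin{proof}
Put $\ell_0=\lceil20\log_q\delta\rceil$. Choose $\ell$ uniformly among the multiples of $\nu$ in $(\ell_0,\ell_0+r]$, then $P$ uniformly among the good places of degree $\ell$. By Weil's theorem, $E$ has $\nu q^\ell/\ell+O(\delta q^{\ell/2})$ places of degree $\ell$. By \eqref{eq:delta} and the Riemann--Hurwitz formula, all but $O(q^{\ell/2}+\delta)$ of them are good.

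Let $\chi\ne1$ be a character of $\mathcal C_E$ which is trivial on $\Det_EU_E(\nn+\Sigma)$. This group contains the units congruent to $1$ modulo $\cc+\nn+\Sigma$, so the conductor of $\chi$ has degree $O(\delta\log\delta)$. If $\chi$ does not factor through the degree, Weil's theorem gives $|\sum_{\deg P=\ell}\chi(\varpi_P)|\le C\delta^2q^{\ell/2}$, the sum being over the places where $\chi$ is unramified (see \cite[Chap.~9]{Ros02}). If it does, then $\chi(\varpi_P)$ has mean zero, because $\ell$ is uniform in the group $\nu\Z/r\Z$ of degrees on $\mathcal C_E$. In both cases
\begin{equation}\label{eq:weil}
\EE[\mathbf 1_{P\nmid\Sigma}\,\chi(\varpi_P)]=O(\delta^{-7}).
\end{equation}
Now condition on the event $\varpi_P\in S$. By orthogonality of characters, this event has probability $1/[\mathcal C_E:S]+O(\delta^{-7})$, and after conditioning \eqref{eq:weil} holds for every non-trivial character of $S/\Det_EU_E(\nn+\Sigma)$. For such a character, $\EE[\mathbf 1_{P\nmid\Sigma}|\chi(\varpi_P)-1|^2]\ge1$.

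We may assume that $\Phi$ is scalar and has mean zero for $\mu_F$. Let $\psi$ be the product of $\Phi$ and the indicator function of $\Det_F^{-1}(N(S))$. It is $\KK$-invariant when $P\nmid\Sigma$. The function $\psi^\circ\circ N$ on $S$ is a combination of the above characters, so $\EE[\mathbf 1_{P\nmid\Sigma}\|R_{b_P}\psi^\circ-\psi^\circ\|^2]\ge\|\psi^\circ\|^2$. As $P\nmid\Sigma$ with probability at least $1/2$, the proposition follows from Lemma \ref{hecke}.
\end{proof}

\subsection{Generating $\GL_n$ over a finite field}\label{sec:gen}
For a function $\xi$ on a finite group, we write $(\lambda_u\xi)(w)=\xi(uw)$, and we use the $\ell^2$-norm.

\begin{lem}\label{gen}
Let $2\le n\le r$, and let $k$ be a finite field with $Q\ge C$ elements. Let $B\subset M_n(k)$ be a subalgebra such that $\det B^\times=k^\times$ and $B\otimes\overline k$ contains a matrix $a$ with minimal polynomial of degree $n$. Let $u\in\GL_n(k)$ be such that $B$ and $B'=uBu^{-1}$ generate the algebra $M_n(k)$. Then any function $\xi$ on $\GL_n(k)$ which is left invariant under $B^\times$ is within distance $4n^2\|\lambda_u\xi-\xi\|$ of a constant.
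\end{lem}
\begin{proof}
Let $\mathbf H\subset\GL_n(\overline k)$ be the algebraic group generated by the units of $B\otimes\overline k$ and $B'\otimes\overline k$. It is connected, acts irreducibly, and contains the scalars. We first show that $\mathbf H=\GL_n$.

If $a$ has distinct eigenvalues, then $\mathbf H$ contains a maximal torus. In a suitable basis, its Lie algebra contains the diagonal matrices and is spanned by matrix units. It is then closed under multiplication. Since it contains $B$ and $B'$, it is $M_n(\overline k)$.

Otherwise, $\overline k[a]$ contains a matrix $z$ of rank $1$ with $z^2=0$. Let $\mathbf H_1$ be generated by the $\mathbf H$-conjugates of $1+\overline kz$. By Clifford's theorem and connectedness, $\overline k{}^n$ is a multiple of a simple $\mathbf H_1$-module. It is simple, because $z$ has rank $1$. By McLaughlin \cite{McL67}, over a field other than $\F_2$, an irreducible group generated by such full groups of transvections is $\SL_n$ or $\mathrm{Sp}_n$. In the symplectic case, $\mathbf H$ consists of similitudes, so $y^*y$ is a scalar for all $y\in\overline k[a]$, where $*$ is the adjoint. Taking $y=a$ and $y=1+a$ shows that $a$ satisfies a quadratic equation. Hence $n=2$ and $\mathrm{Sp}_n=\SL_n$. In all cases $\mathbf H=\GL_n$.

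The closures of the iterated products of the two unit groups are irreducible, and their dimension grows until they fill $\mathbf H$. So the multiplication map $(B\times B')^{n^2}\to M_n$ is dominant. Let $\mathcal S\subset\GL_n(k)$ be the image of the tuples of units, which form at least half of all $k$-rational tuples. By the Schwartz--Zippel lemma, no non-zero polynomial of degree less than $Q/(4n^2)$ vanishes on $\mathcal S$. Therefore $|\mathcal S|\ge cQ^{n^2}$.

An irreducible representation of $\GL_n(k)$ which is not trivial on $\SL_n(k)$ has dimension at least $Q-1$. By Plancherel's formula, averaging over $\mathcal S$ has norm at most $(c(Q-1))^{-1/2}\le1/2$ on it. The distance from $\xi$ to its $\SL_n(k)$-invariant part is thus at most
$2\max_{s\in\mathcal S}\|\lambda_s\xi-\xi\|\le4n^2\|\lambda_u\xi-\xi\|$. This part is also $B^\times$-invariant, so it is constant.
\end{proof}

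\section{A parallelogram inequality for entropy}\label{sec:entropy}

\subsection{Conditional laws}
We view $\mu$ as a measure on $\XX_F$. For a compact open subgroup $W\subset G_F(\A)$, put $\rho_W(x)=\mu(xW)/m_F(xW)$. If $W'\subset W$ is open, then $\rho_W$ is the average of $\rho_{W'}$ over $W$, and the relative entropy
\[D(W'\mid W)=\int\log\frac{\rho_{W'}}{\rho_W}\dd\mu\]
lies between $0$ and $\log[W:W']$. When $W'$ is normal in $W$ and $\rho_W(x)>0$, we define the \emph{conditional law} $p_x$, a probability vector on $W/W'$, by
\[p_x(w)=\frac{\rho_{W'}(xw)}{[W:W']\,\rho_W(x)}.\]
We put $p_x=0$ if $\rho_W(x)=0$. For $u\in W$ and for any $W'$-invariant function $\varphi\ge0$, the definitions give
\begin{equation}\label{eq:resample}
p_{xu}=\lambda_up_x,\qquad\sum_wp_x(w)\,\varphi(xw)=\frac1{\mu(xW)}\int_{xW}\varphi\dd\mu .
\end{equation}

\subsection{The inequality}
Let $W_1,W_2$ be open subgroups of $W$, with $W_1$ normal and $W=W_1W_2$. Then $W_2/(W_1\cap W_2)=W/W_1$. This group carries the conditional law $p_x$ of the pair $W_1\subset W$, and the conditional law $p'_x$ of the pair $W_1\cap W_2\subset W_2$.

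\begin{lem}\label{para}
We have $\displaystyle D(W_1\mid W)+\int\bigl\|\sqrt{p'_x}-\sqrt{p_x}\bigr\|^2\dd\mu\le D(W_1\cap W_2\mid W_2)$.
\end{lem}
This is the usual submodularity of entropy, with a remainder term. For $H(W')=-D(W'\mid W)$, it implies $H(W_1\cap W_2)+H(W_1W_2)\le H(W_1)+H(W_2)$.
\begin{proof}
By \eqref{eq:resample}, the difference of the two relative entropies is
\[\int\log\frac{p'_x(1)}{p_x(1)}\dd\mu=\int\sum_wp'_x(w)\log\frac{p'_x(w)}{p_x(w)}\dd\mu .\]
It remains to apply the inequality $\log y\ge2(1-y^{-1/2})$.
\end{proof}

\subsection{Conditional laws are almost constant}
Assume \eqref{H}, and let $P$ be the random place of Proposition \ref{gap}. For $W=U_F(\nn+\Sigma)$, let $W(\pp)$ be the subgroup of elements congruent to $1$ modulo $\pp$. If $P\nmid\Sigma$, we write $p^P_x$ for the conditional law on $W/W(\pp)=\GL_n(k_\pp)$.

\begin{prop}\label{pin}
Let $\varepsilon>0$, and assume that $\delta$ is large in terms of $\varepsilon$. There is a set $\Sigma$ as in Proposition \ref{gap}, with $|\Sigma|\le C\varepsilon^{-2}\log\delta$, such that
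$\EE\bigl[\mathbf 1_{P\nmid\Sigma}\Var_\mu\bigl(\sqrt{p^P}\,\bigr)\bigr]\le16\,\varepsilon^2$.
\end{prop}
\begin{proof}
The quantity $\EE[D(W(\pp)\mid W)]$ lies between $0$ and $C\log\delta$. Starting from the empty set, add one place at a time to $\Sigma$, as long as this can increase the quantity by more than $\varepsilon^2$. The process stops after at most $C\varepsilon^{-2}\log\delta$ steps.

Let $P'\nmid\Sigma$ be a value of the random place, let $v$ be the place of $K_0$ below it, and put $b=b_{P'}$ and $W_2=U_F(\nn+\Sigma+v)$. For $P\nmid\Sigma+v$, set
\[I(P,P')=D(W_2(\pp)\mid W_2)-D(W(\pp)\mid W).\]
In all other cases, set $I(P,P')=0$. Since the process has stopped,
\[\EE_P[I(P,P')]\le\varepsilon^2+C\delta^{-10}\log\delta\le2\varepsilon^2 .\]
The group $W_2$ is contained in both $W$ and $bWb^{-1}$. Let $P\nmid\Sigma+v$. As $b$ preserves $\mu$ and is trivial at $\pp$, the pair $bW(\pp)b^{-1}\subset bWb^{-1}$ has relative entropy $D(W(\pp)\mid W)$ and conditional law $p^P_{xb}$. Applying Lemma \ref{para} in $W$ and in $bWb^{-1}$, we obtain
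\[\int\Bigl\|\sqrt{p^P_{xb}}-\sqrt{p^P_x}\Bigr\|^2\dd\mu\le4\,I(P,P').\]
Proposition \ref{gap}, applied on $\XX_E$ with the place below $P$ added to $\Sigma$, now bounds $\Var_\mu(\sqrt{p^P})$ by $8\,\EE_{P'}[I(P,P')]$. It remains to average over $P$.
\end{proof}

\section{Equidistribution of packets}\label{sec:equi}

\subsection{A dichotomy}\label{sec:dich}
For $x\in\XX_E$, let $[x]_F\subset\XX_E$ be the set of points with the same image as $x$ in $\XX_F/U_F(\nn)$. By Lemma \ref{tail}, there is a constant $C_1$ such that $\mu\{\beta_E>C_1\delta\}\le q^{-\delta}$. We call $x$ \emph{moderate} if $\beta_E(x)\le C_1\delta$. Put $\kappa=2^{-r-3}$.

\begin{prop}\label{dich}
Assume \eqref{H}, and let $F\ne E$. At least one of the following holds.
\begin{itemize}
\item[(a)] We have $|\mu(Y)-\mu_F(Y)|\le1/3$ for every $U_F(\nn)$-invariant set $Y\subset\XX_F$.
\item[(b)] For all $x$ outside a set of $\mu$-measure at most $2\kappa$, there is $F'\supsetneq F$ such that
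\[\mu([x]_{F'})\ge\exp(-C\log^2\delta)\,\mu([x]_F).\]
\end{itemize}
\end{prop}
\begin{proof}
Let $\varepsilon>0$ be a small constant, to be chosen in terms of $q$ and $r$. Take $\Sigma$ and $W=U_F(\nn+\Sigma)$ from Proposition \ref{pin}. Let $N_1=r2^r$, which bounds the number of pairs formed by a field $F'$ and a $K_0$-embedding $F'\to E$. Call $y\in\XX_E$ \emph{light} if
\[\mu([y]_{F'})\le\frac{\kappa}{4N_1}\,\mu(yW)\qquad\text{for all }F'\supsetneq F.\]
Outside a set of measure at most $\kappa$, we have $\mu(xW)\ge\kappa\,\mu([x]_F)/[U_F(\nn):W]$, and this index is at most $\exp(C\varepsilon^{-2}\log^2\delta)$. So (b) holds if the light points have measure at most $\kappa$. We assume the contrary and prove (a), with constants independent of $\varepsilon$.

For $P\nmid\Sigma$, let $B_\pp\subset M_n(k_\pp)$ be the reduction of the ring of $E$-linear endomorphisms of the $\pp$-component of $\VV$. It is a matrix algebra over a product of rings $k'[t]/(t^e)$, acting on a free module. Hence it satisfies the hypotheses on $B$ in Lemma \ref{gen}, the one on determinants by \S\ref{sec:random}. Its units lift to $W\cap G_E(\A)$, which preserves $\mu$. Call $u\in\GL_n(k_\pp)$ \emph{generating} if $B_\pp$ and $uB_\pp u^{-1}$ generate $M_n(k_\pp)$.

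\smallskip\noindent\emph{Step 1: a discriminant.}
Let $x,y\in G_E(\A)$ be moderate, with $y=\gamma xu$ for some $\gamma\in G_F$ and $u\in W$. The algebra generated by $B_E$ and $\gamma^{-1}B_E\gamma$ acts irreducibly on $V$, with commutant $F_\gamma=E\cap\gamma^{-1}E\gamma$. By the density theorem, it equals $B_{F_\gamma}$. We claim that, if $F_\gamma=F$, then $u\bmod\pp$ is generating for all but $O(\delta)$ of the places $P\nmid\Sigma$.

Since $y\VV=\gamma x\VV$, both $B_E$ and $\gamma^{-1}B_E\gamma$ are spanned by elements of size at most $C_1\delta$ on $x\VV$. So $B_F$ has an $F$-basis $(w_i)$ made of products of at most $n^2$ such elements. The discriminant $d=\det(\mathrm{tr}_F\,w_iw_j)\in F$ is non-zero and integral over $A$, and its norm is a polynomial of degree $O(\delta)$. It is therefore a unit at all but $O(\delta)$ places. If $d$ is a unit at $\pp$, the $x^{-1}w_ix$ reduce to a basis of $M_n(k_\pp)$. For $b\in B_E$, the element $x^{-1}bx$ is $E$-linear, and $x^{-1}\gamma^{-1}b\gamma x=u\,(y^{-1}by)\,u^{-1}$. So the factors of $x^{-1}w_ix$ reduce to elements of $B_\pp$ or $uB_\pp u^{-1}$, which proves the claim.

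\smallskip\noindent\emph{Step 2: generating elements are frequent.}
Fix a moderate $x$. Suppose that $y_1=\gamma_1xu_1$ and $y_2=\gamma_2xu_2$ give the same field $F_\gamma$ and the same embedding $\theta\mapsto\gamma\theta\gamma^{-1}$ of $F_\gamma$ into $E$, with image $F'$. Then $\gamma_2\gamma_1^{-1}$ commutes with $F'$. Since $y_2=\gamma_2\gamma_1^{-1}y_1u_1^{-1}u_2$, so does $u_1^{-1}u_2$, and $y_2\in[y_1]_{F'}$. It follows that the light points admitting a relation $y=\gamma xu$ with $F_\gamma\ne F$ have measure at most $\kappa\,\mu(xW)/4$. Let $Y_x$ be the set of all other light moderate points of $\XX_E$ which map into $xW$. Then
\[\int_{x\text{ moderate}}\frac{\mu(Y_x)}{\mu(xW)}\dd\mu(x)\ge\kappa-\frac\kappa4-2q^{-\delta}\ge\frac\kappa2 .\]
Let $W''$ be the intersection of the finitely many groups $W(\pp)$. The conditional law at $x$ on $W/W''$ projects to each $p_x^P$. By \eqref{eq:resample}, it gives mass at least $\mu(Y_x)/\mu(xW)$ to the $w$ with $xw\in Y_xW''$, and Step 1 applies to every such $w$. Let $\pi_P$ be the mass given by $\int p^P_x\dd\mu$ to the generating elements. Any $O(\delta)$ places have total probability $O(\delta^{-9})$, so $\EE[\mathbf 1_{P\nmid\Sigma}\,\pi_P]\ge\kappa/3$. By Proposition \ref{pin}, we can now fix $P\nmid\Sigma$ such that, writing $p_x=p_x^P$,
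\[\pi_P\ge\kappa/6\qquad\text{and}\qquad\Var_\mu(\sqrt p\,)\le C\varepsilon^2 .\]

\noindent\emph{Step 3: the conditional law is almost uniform.}
The function $\xi=\int\sqrt{p_x}\dd\mu$ is left invariant under $B_\pp^\times$. We have $\|\lambda_u\xi-\xi\|\le\|\sqrt{p_x}-\xi\|+\|\sqrt{p_{xu}}-\xi\|$, so \eqref{eq:resample} yields
\[\int\sum_up_x(u)\,\|\lambda_u\xi-\xi\|^2\dd\mu\le4\Var_\mu(\sqrt p\,).\]
Hence $\|\lambda_u\xi-\xi\|\le C\varepsilon$ for some generating $u$. By Lemma \ref{gen}, $\xi$ is within $C\varepsilon$ of a constant. The $\sqrt{p_x}$ are non-negative unit vectors, so they are within $C\varepsilon$, in quadratic mean, of the square root of the uniform law. In the norm of $L^2(m_F)$, this reads
\begin{equation}\label{eq:hell}
\bigl\|\sqrt{\rho_{W(\pp)}}-\sqrt{\rho_W}\bigr\|\le C\varepsilon .
\end{equation}

\noindent\emph{Step 4: a Hecke operator.}
Put $b=b_P$ and $W_\pm=W\cap b^{\pm1}Wb^{\mp1}$. Both groups contain $W(\pp)$. By Cauchy--Schwarz, averaging two densities over a compact group does not increase the $L^2$-distance between their square roots. So \eqref{eq:hell} holds with $W_\pm$ in place of $W(\pp)$. As $b$ preserves $\mu$, we have $\rho_{W_+}=R_b\rho_{W_-}$. Therefore $\psi=\sqrt{\rho_W}$ satisfies $\|R_b\psi-\psi\|\le C\varepsilon$, and Lemma \ref{hecke} gives $\|\psi-\psi^\circ\|\le C\varepsilon$. Thus $\rho_W$ is within $C\varepsilon$ in $L^1$ of a function of the determinant, and so $\|\rho_W-\rho_W^\circ\|_1\le C\varepsilon$.

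For a $U_F(\nn)$-invariant set $Y$, we have $\int_Y\rho_W\dd m_F=\mu(Y)$ and $\int_Y\rho_W^\circ\dd m_F=\int\mathbf 1_Y^\circ\dd\mu=\mu_F(Y)$. This proves (a) if $\varepsilon$ is small enough.
\end{proof}

\begin{cor}\label{third}
Assume that $\delta$ is large and $\deg\nn\le\delta/(4r^2)$. Then {\rm(a)} holds for some $F\ne E$.
\end{cor}
\begin{proof}
Replacing $S$ by $S\cdot\Det_EU_E(\nn)$ does not affect (a), so we may assume \eqref{H}. By Lemma \ref{tail}, the moderate points have at most $M=(C\delta)^rq^{r^2\deg\nn}$ images in $\XX/U(\nn)$. Hence $\mu([x]_{K_0})\ge1/(4M)$ outside a set of measure at most $1/4+q^{-\delta}$. Suppose that (b) holds for all $F\ne E$. The exceptional sets have total measure at most $1/4$, so some $x$ avoids all of these sets. Applying (b) repeatedly, starting from $K_0$, we reach $E$ and find
\[\mu([x]_E)\ge\exp(-C\log^2\delta)\,q^{-\delta/4}.\]
Since $\mu\le r\,m_E$, this contradicts Lemma \ref{atom}.
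\end{proof}

\subsection{Amplification}
Corollary \ref{third} has a large error term, but it holds at a high level. We now trade the level for precision.

\begin{prop}\label{amp}
Assume that $\delta$ is large and $\deg\nn\le\delta/(8r^2)$. For any $f$ as in Theorem \ref{main}, there is $F\ne E$ such that $|\int f\dd\mu-\int f\dd\mu_F|\le\exp(-c\delta/\log\delta)$.
\end{prop}
\begin{proof}
As before, we may assume \eqref{H}. By Lemma \ref{tail}, replacing $f$ by $0$ where $\ins(x\VV)>C\delta$ changes each $\int f\dd\mu_F$ by at most $q^{-\delta}$. So we may also assume that $|f|\le C\delta$.

Put $f_0=f$ and $\Sigma_0=\varnothing$. Given a $U(\nn+\Sigma_j)$-invariant function $f_j$ and a value $P\nmid\Sigma_j$ of the random place, put $f_{j+1}=(f_j+R_{b_P}f_j)/2$, and obtain $\Sigma_{j+1}$ by adding the place below $P$. Then $f_{j+1}$ is $U(\nn+\Sigma_{j+1})$-invariant. For every $F$, it has the same mean as $f$ under $\mu_F$, and
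\[\Var_{\mu_F}(f_{j+1})=\Var_{\mu_F}(f_j)-\frac14\int|R_{b_P}f_j-f_j|^2\dd\mu_F .\]
Let $s_j^2=\sum_F\Var_{\mu_F}(f_j)$, where $F=E$ is included. By Proposition \ref{gap}, we can choose $P$ so that $s_{j+1}^2\le\frac78s_j^2$. We stop at $j=\lfloor c\delta/\log\delta\rfloor$, with $c$ so small that $\deg(\nn+\Sigma_j)\le\delta/(4r^2)$.

Apply Corollary \ref{third} at level $\nn+\Sigma_j$ to get a field $F$. By Chebyshev's inequality, the set where $|f_j-\int f\dd\mu|\le2s_j$ has $\mu$-measure at least $3/4$, hence $\mu_F$-measure greater than $1/4$. It must then meet the set where $|f_j-\int f\dd\mu_F|\le2s_j$. So the two integrals differ by at most $4s_j\le C\delta\,(7/8)^{j/2}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
We use induction on $[E:K_0]$. If $\delta\le C$, then $\eta\le C$ and both integrals are bounded by Lemma \ref{tail}, so there is nothing to prove. Otherwise $\deg\nn\le2+c\eta\le\delta/(8r^2)$, and Proposition \ref{amp} replaces $\mu$ by an $F$-packet $\mu_F$ with $F\ne E$. The error is admissible, because $\delta\ge\eta$. If $F\ne K_0$, then $\eta(F)\ge\eta$ and $(\mu_F)_{K_0}=\mu_{K_0}$, so the induction hypothesis applies.
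\end{proof}

\section{Galois orbits and heights of Drinfeld modules}

\subsection{Orbits of CM Drinfeld modules}\label{sec:cm}
Let $\Lambda\subset\C_\infty$ be the lattice of a Drinfeld module $\phi$ of rank $r$. Put $V=K_0\Lambda$ and $E=\End(\phi)\otimes_AK_0$. Let $\VV$ be the product of the profinite completion $\widehat\Lambda$ and of the unit ball of $K_\infty\Lambda\subset\C_\infty$. To $x=(x_f,x_\infty)\in\GL(V\otimes\A)$ we attach the lattice
\[\Lambda_x=x_\infty^{-1}\bigl(V\cap x_f\widehat\Lambda\bigr)\subset K_\infty\Lambda .\]
Its homothety class depends only on the image of $x$ in $\XX$.

\begin{proof}[Proof (of Theorem \ref{A})]
We scale $\Lambda$ so that $V=E$, and we take $\mu=m_E$. Since $\Pic(\OO)$ is the quotient of the finite ideles of $E$ by $E^\times\widehat\OO^\times$, the image of $\mu$ under $x\mapsto\Lambda_x$ is the uniform measure on the lattices $\mathfrak a^{-1}\Lambda$ of the modules $\phi/\phi[\mathfrak a]$.

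We have $\GL(V\otimes\A)=\GL(V)\GL_{K_\infty}(L)\Aut(\widehat\Lambda)$. The class field of $K_0^\times N(\A_E^\times)\widehat A^\times$ is $E^\circ$, so this group meets $K_\infty^\times$ in the group of norms from $E^\circ K_\infty$. Hence the image of $\mu_{K_0}$ is $m_\phi$. A function of level $l$ on $\MM_L$ pulls back to a $U(l\cdot\infty)$-invariant function on $\XX$. Finally, a non-zero $\theta\in\OO$ has size $\lceil\deg_\tau\theta/r\rceil$, so $\eta(E)\ge\eta(\phi)/r$. The result follows from Theorem \ref{main}.
\end{proof}

By the main theorem of complex multiplication \cite{Hay79,Gek83}, an automorphism over $E$ whose Artin symbol is the idele $t$ takes the module with lattice $\Lambda$ to the module with lattice $\Lambda_{t^{-1}}$. The average in Theorem \ref{A} is therefore the average over the conjugates of $\phi$ over $E$.

\subsection{The difference of the two heights}\label{sec:delta}
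Let $\phi_T=T+g_1\tau+\dots+g_r\tau^r$ have lattice $\Lambda$. Let $\omega_1\le\dots\le\omega_r$ be the successive minima of $\Lambda$, and put
\[\Gamma(\Lambda)=\max_{1\le i\le r}\frac{\log_q|g_i|}{q^i-1},\qquad\Delta(\Lambda)=\Gamma(\Lambda)+\frac1r\log_q(\omega_1\cdots\omega_r).\]
Thus $\Delta$ is the local graded height minus the local Taguchi height at infinity, and it is invariant under homothety. If $\phi$ is defined over a finite extension $K$ of $K_0$ and has stable reduction everywhere, the two local heights agree at finite places \cite[\S4.4]{BGP25}. Hence
\begin{equation}\label{eq:diff}
\hG(\phi)-\hTag(\phi)=\text{the mean of $\Delta$ over the $K_0$-embeddings }K\to\C_\infty .
\end{equation}

\begin{lem}\label{local}
The function $x\mapsto\Delta(\Lambda_x)$ is $U(2\cdot\infty)$-invariant, and $0\le\Delta(\Lambda_x)\le\ins(x\VV)+3$.
\end{lem}
\begin{proof}
Replacing $\Lambda$ by $\Lambda_x$, we may take $x=1$. The non-zero roots of $\phi_T$ are the numbers
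\[e_\Lambda(z)=z\prod_{\lambda\in\Lambda\smallsetminus\{0\}}\frac{\lambda-z}{\lambda},\qquad z\in T^{-1}\Lambda\smallsetminus\Lambda .\]
If $|z|$ is minimal in the class $z+\Lambda$, then $|e_\Lambda(z)|\ge|z|$, with equality when $|z|<\omega_1$. So the least absolute value of such a root is $\zeta=\omega_1/q$. The Newton polygon gives $\max_i(\log_q|g_i|-1)/(q^i-1)=-\log_q\zeta$, whence
\begin{equation}\label{eq:newton}
-\log_q\zeta<\Gamma(\Lambda)\le1-\log_q\zeta .
\end{equation}
The bounds on $\Delta$ follow, because $\lceil\log_q\omega_i\rceil=-e_i$.

Now let $u$ be a linear automorphism of the unit ball with $u\equiv1\bmod T^{-2}$. Then $|uz-z|\le|z|/q$ for all $z\in K_\infty\Lambda$. In particular, $u\Lambda$ has the same successive minima as $\Lambda$, and the product above shows that $|e_{u\Lambda}(uz)/e_\Lambda(z)-1|\le1/q$. Since $\phi_T(X)=TX\prod(1-X/e_\Lambda(z))$, the coefficients $g_i'$ attached to $u\Lambda$ satisfy $|g_i'-g_i|\le\zeta^{1-q^i}$. By the strict inequality in \eqref{eq:newton}, $\Gamma(u\Lambda)=\Gamma(\Lambda)$.
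\end{proof}

\begin{proof}[Proof (of Theorem \ref{B})]
Take $K\supset E$. As $E$ has only one infinite place, the mean in \eqref{eq:diff} can be taken over the $E$-embeddings. By \S\ref{sec:cm}, it equals $\int\Delta(\Lambda_x)\dd m_E$. By Lemma \ref{local}, Theorem \ref{main} applies to $\Delta/3$, which gives the formula. The last assertion follows, since $0\le\int\Delta\dd m_\phi\le3+r\int\ins(x\VV)\dd m_{K_0}\le C$.
\end{proof}

\subsection{Isogeny classes}
We finally use Theorem \ref{main} for fields $E$ which need not be maximal.

\begin{proof}[Proof (of Theorem \ref{C})]
Let $K$ be a finite extension of $K_0$ over which $\phi$ and its endomorphisms are defined. By \eqref{eq:diff}, it suffices to fix an embedding $\overline K\to\C_\infty$ and to bound, independently of $G$, the mean of $\Delta$ over the conjugates of $\phi/G$ over $K$. We apply \S\ref{sec:cm} to the lattice $\Lambda'\supset\Lambda$ of $\phi/G$. The bundle $\VV$ depends on $G$, but $V$, $E$ and $\VV_\infty$ do not.

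By Pink and R\"utsche \cite{PR09}, the image $\mathcal G_f$ of the Galois group of $K$, acting on the adelic Tate module $\widehat\Lambda$ of $\phi$, is open in the centralizer of $E$. The conjugates of $\phi/G$ have the lattices $\Lambda'_x$ with $x\in\mathcal G_f$. Let $\mathcal G$ be the product of $\mathcal G_f$ and of the group of $E$-linear automorphisms of $\VV_\infty$. This is a compact open subgroup of $G_E(\A)$ which does not depend on $G$. So the image in $\XX_E$ of its Haar probability measure is at most $C(\phi)\,m_E$. By Lemma \ref{local}, the mean in question lies between $0$ and
\[3+C(\phi)\int\ins(x\VV)\dd m_E .\]
The integral is at most $C$. This was noted after Lemma \ref{tail} if $E=K_0$, and otherwise it follows from Theorem \ref{main} with $\nn=0$. This proves the first assertion. The second follows from it and from the parallelogram inequality for $\hTag$, which is the main theorem of \cite{BGP25}, applied over a field where $G$ and $H$ are defined and $\phi$ has stable reduction.
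\end{proof}

\begin{rem}\label{rem:sharp}
Fix $L$. Only finitely many $\theta\in L\smallsetminus K_0$ can occur as endomorphisms of bounded degree. For each of them, the lattices stable under $\theta$ form a closed subset of $\MM_L$ of measure zero. A sequence of orbits with $\eta(\phi)$ bounded therefore cannot equidistribute. When $r$ is prime, such a $\theta$ generates the CM field, so $\eta(\phi)\to\infty$ along every sequence of pairwise non-isomorphic CM Drinfeld modules. We do not know whether the logarithm can be removed from the exponent in Theorems \ref{A} and \ref{B}.
\end{rem}

\centerline{\rule{10cm}{.5pt}}
\end{document}
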